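\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ric}{Ric}
\numberwithin{equation}{section}

\title[Instability of Ginzburg--Landau solutions]{A short proof of the instability of Ginzburg--Landau solutions on $S^n$ and $\CC\PP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng proved that stable solutions of the Ginzburg--Landau equation on $S^n$, $n\geq 2$, and on $\CC\PP^n$, $n\geq 1$, are constant. We obtain both statements at once, for any smooth potential, by applying Bochner's formula to the standard embeddings of these spaces in Euclidean space. We also give short proofs of his two companion results: a Morse index bound on $S^n$, which we establish under a weaker energy hypothesis and without varifolds, and the triviality of stable abelian Yang--Mills--Higgs fields on $S^n$ for $n\geq 4$.
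\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}
Lawson and Simons~\cite{LS} classified the stable minimal currents in $S^n$ and $\CC\PP^n$ by deforming them along gradients of first eigenfunctions and adding up the second variations. Cheng~\cite{Che} carried their method over to two functionals whose critical points approximate minimal submanifolds of codimension two (see~\cite{BBO,PS}). The aim of this note is to prove his theorems with much less computation.

Let $(M,g)$ be a closed Riemannian manifold and let $\ep>0$. The Ginzburg--Landau energy of $u:M\to\CC$ is
\[
E_\ep(u)=\int_M \frac{|\nabla u|^2}{2}+W_\ep(u),\qquad W_\ep(u)=\frac{(1-|u|^2)^2}{4\ep^2},
\]
and its critical points solve
\begin{equation}\label{eq:GL}
\ep^2\Delta u=(|u|^2-1)u.
\end{equation}
The abelian Yang--Mills--Higgs energy of a section $u$ and a metric connection $D$ of a Hermitian line bundle $L\to M$ is
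\[
F_\ep(u,D)=\int_M \ep^2|F_D|^2+|Du|^2+W_\ep(u),
\]
where $F_D=iD^2$ is the real curvature form. Its critical points solve
\begin{equation}\label{eq:YMH}
\ep^2D^*Du=\tfrac12(1-|u|^2)u,\qquad \ep^2d^*F_D=\re\langle iu,Du\rangle .
\end{equation}

Throughout, $S^n$ is round and $\CC\PP^n$ carries the Fubini--Study metric. The main theorem is the following.

\begin{thm}[{\cite[Theorems 1.3 and 1.5]{Che}}]\label{thm:main}
Let $M=S^n$ with $n\geq2$, or $M=\CC\PP^n$ with $n\geq1$. For every $\ep>0$, the only stable solutions of~\eqref{eq:GL} on $M$ are the constants of modulus one.
\end{thm}

Its proof is contained in Section~\ref{sec:main}. The later sections treat the other two results of~\cite{Che}, the first in a stronger form.

\begin{thm}\label{thm:index}
For each $n\geq3$ there are $c,\gamma>0$ with the following property. If $\ep\leq1$ and $u$ solves~\eqref{eq:GL} on $S^n$ with $0<E_\ep(u)<c\,\ep^{-\gamma}$, then $u$ has Morse index at least $2$.
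\end{thm}

The hypothesis holds whenever $C^{-1}|\log\ep|\leq E_\ep(u)\leq C|\log\ep|$ and $\ep<\ep_0(n,C)$, so this contains~\cite[Theorem 1.4]{Che}. The class $\cC$ in the next statement is recalled in Section~\ref{sec:YMH}.

\begin{thm}[{\cite[Theorem 1.6]{Che}}]\label{thm:YMH}
Let $n\geq4$ and $\ep>0$. If~\eqref{eq:YMH} has a stable weak solution $(u,D)\in\cC$ on $S^n$, then $L$ is trivial and $(u,D)$ is gauge equivalent to $(1,d)$.
\end{thm}

\begin{rmk}
\begin{enumerate}[leftmargin=2em]
\item[(1)] The proof that stable solutions are constant uses neither the form of the potential nor the complex structure of $\CC\PP^n$; see Proposition~\ref{prop:key}. By Takahashi's theorem~\cite{Tak}, it applies to every compact isotropy irreducible homogeneous space whose first eigenvalue is at most twice its Einstein constant. The compact irreducible Hermitian symmetric spaces are examples.
\item[(2)] Han--Jin--Wen~\cite{HJW} proved a non-abelian version of Theorem~\ref{thm:YMH} for smooth pairs, using Weitzenb\"ock formulas. Jin~\cite{Jin} recently settled the abelian case on $S^3$ with different test variations. We do not treat that case.
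\end{enumerate}
\end{rmk}

The variations we use for Theorem~\ref{thm:main} are those of~\cite{Che}, and they have a long history. On convex Euclidean domains, the partial derivatives of a solution serve as test functions in the work of Casten--Holland~\cite{CH}, Matano~\cite{Mat} and Jimbo--Morita~\cite{JM}. For harmonic maps, Xin~\cite{Xin} summed the second variation over the coordinate gradients of $S^n$, $n\geq3$. Howard--Wei~\cite{HW} and Ohnita~\cite{Ohn86} extended this to standard minimal immersions, where instability follows if the first eigenvalue is strictly less than twice the Einstein constant. In the borderline case of $\CC\PP^n$, Ohnita~\cite{Ohn87} used the vanishing of the sum to show that stable harmonic maps are pluriharmonic. Our proof is modelled on these arguments.

We now describe what is simplified. In~\cite{Che}, the sum of the second variations is computed from a general formula for second inner variations. On $\CC\PP^n$ this requires a pointwise splitting of the algebra of Killing fields and a long calculation with the K\"ahler curvature tensor. Only afterwards does Cheng use Bochner's formula, to handle the borderline cases $S^2$ and $\CC\PP^n$, the latter with the help of a Hessian computed in coordinates. Our observation is that his Bochner identity, equation~\eqref{eq:key} below, suffices by itself. Viewed as an identity between vectors of the ambient Euclidean space, its component along the gradient of $u$ gives the sum of the second variations, and its radial component gives $\Delta u$.

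For the other two theorems we use the way each term of the energy scales under conformal maps of $S^n$. This gives a quick derivation of the kind of trace formula found in~\cite{LS,BL,Che}. Theorem~\ref{thm:index} also requires the potential energy to be a small fraction of the total. We prove this from the monotonicity formula and a Besicovitch covering, tools used for the same purpose by Bethuel--Brezis--Orlandi~\cite{BBO}. The crude bound we need involves no $\eta$-ellipticity theorem and no passage to a limit varifold.

Sections~\ref{sec:main}, \ref{sec:index} and~\ref{sec:YMH} prove Theorems~\ref{thm:main}, \ref{thm:index} and~\ref{thm:YMH}, respectively. No result of~\cite{Che} is used.

\subsection{Notation and terminology}
Integrals are taken with respect to the Riemannian volume, and $\Delta=\tr\nabla^2$. We identify $\CC$ with $\RR^2$, write a dot for the inner product of $\RR^m$, and differentiate $\RR^m$-valued functions componentwise. Solutions of~\eqref{eq:GL} are smooth, as in~\cite{Che}.

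The sphere $S^n$ has radius one. The metric $g$ of $\CC\PP^n$ is scaled so that the Hopf map $S^{2n+1}\to(\CC\PP^n,\frac14g)$ is a Riemannian submersion. Then $\Ric=\frac{n+1}{2}g$.

\section{Stable solutions on $S^n$ and $\CC\PP^n$}\label{sec:main}

\subsection{Preliminaries}
Let $W:\RR^m\to\RR$ be smooth, with gradient $W'$ and Hessian $W''$. At a smooth solution $u:M\to\RR^m$ of $\Delta u=W'(u)$, the second variation of $\int_M\frac12|\nabla u|^2+W(u)$ is
\[
Q(v)=\int_M v\cdot Jv,\qquad Jv=-\Delta v+W''(u)v .
\]
The index of $u$ is the largest dimension of a space on which $Q$ is negative definite, and $u$ is stable if $Q\geq0$. If $u$ is stable and $Q(v)=0$, then $v$ minimizes $Q$, and so $Jv=0$. Equation~\eqref{eq:GL} is the case $m=2$, $W=W_\ep$.

\subsection{The key computation}

\begin{prop}\label{prop:key}
Let $(M,g)$ be closed and connected, with $\Ric=\kappa g$. Suppose there is an isometric immersion $\Phi=(f_1,\dots,f_\ell):M\to\RR^\ell$ such that
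\[
\Delta\Phi=-\lambda\Phi,\qquad 0<\lambda\leq2\kappa .
\]
Then every stable solution of $\Delta u=W'(u)$ on $M$ is constant.
\end{prop}

\begin{proof}
The immersion is isometric, and its Hessian, being the second fundamental form, is normal to $M$. That is,
\begin{equation}\label{eq:tangent}
\sum_a df_a\otimes df_a=g,\qquad \sum_a df_a\otimes\nabla^2f_a=0 .
\end{equation}
In particular $\Phi=-\lambda^{-1}\Delta\Phi$ is normal. This fact and its covariant derivative read
\begin{equation}\label{eq:radial}
\sum_a f_a\,df_a=0,\qquad \sum_a f_a\nabla^2f_a=-g .
\end{equation}

Put $v_a=\langle\nabla f_a,\nabla u\rangle:M\to\RR^m$. Bochner's formula gives
\[
\Delta v_a=\langle\nabla\Delta f_a,\nabla u\rangle+\langle\nabla f_a,\nabla\Delta u\rangle+2\Ric(\nabla f_a,\nabla u)+2\langle\nabla^2f_a,\nabla^2u\rangle .
\]
The first three terms on the right are $-\lambda v_a$, $W''(u)v_a$ and $2\kappa v_a$. Hence
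\begin{equation}\label{eq:key}
Jv_a=(\lambda-2\kappa)v_a-2\langle\nabla^2f_a,\nabla^2u\rangle .
\end{equation}
Contract~\eqref{eq:key} with $v_a$ using~\eqref{eq:tangent}, and with $f_a$ using~\eqref{eq:radial}:
\[
\sum_a v_a\cdot Jv_a=(\lambda-2\kappa)|\nabla u|^2,\qquad\qquad \sum_a f_a\,Jv_a=2\Delta u .
\]
The first identity gives $\sum_aQ(v_a)\leq0$. If $u$ is stable, then each $Q(v_a)$ vanishes, and so each $Jv_a$ vanishes. The second identity now gives $\Delta u=0$, so $u$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $S^n$, let $\Phi$ be the inclusion in $\RR^{n+1}$. Then $\lambda=n\leq2(n-1)=2\kappa$, since $n\geq2$.

For $\CC\PP^n$, take the standard embedding
\[
\Phi([z])=\sqrt2\,\Big(zz^*-\frac{I}{n+1}\Big),\qquad z\in S^{2n+1}\subset\CC^{n+1},
\]
into the traceless Hermitian matrices with the inner product $\tr(AB)$. A horizontal vector $w$ at $z$, meaning that $z^*w=0$, is sent to $\sqrt2(wz^*+zw^*)$, which has length $2|w|$. So $\Phi$ is isometric. Its components have the form $z^*Az$ with $\tr A=0$. These are harmonic quadratic polynomials on $\CC^{n+1}$, so they are eigenfunctions on $S^{2n+1}$ with eigenvalue $4(n+1)$. As the Hopf fibers are geodesics, the eigenvalue on $(\CC\PP^n,\frac14g)$ is the same. Thus for $g$ we have $\lambda=n+1=2\kappa$.

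In both cases Proposition~\ref{prop:key} shows that a stable solution $u$ is constant. By~\eqref{eq:GL}, either $|u|=1$ or $u=0$. The solution $u=0$ is unstable, because there $Q(1)=-\ep^{-2}\operatorname{vol}(M)$.
\end{proof}

\section{The index of Ginzburg--Landau solutions on $S^n$}\label{sec:index}

\subsection{Conformal variations}
For $\xi\in\RR^{n+1}$, let $f_\xi(x)=\xi\cdot x$ on $S^n$. Recall that $\nabla^2f_\xi=-f_\xi\, g$, and that $|\nabla f_\xi|^2=1-f_\xi^2$ when $|\xi|=1$.

\begin{lemm}\label{lemm:scaling}
Let $\alpha$ be a smooth $p$-form on $S^n$ with values in a vector bundle with a metric, and put $k=n-2p$. If $|\xi|=1$ and $\varphi_t$ is the flow of $\nabla f_\xi$, then
\[
\frac{d^2}{dt^2}\Big|_{t=0}\int_{S^n}|\varphi_t^*\alpha|^2=k\int_{S^n}\big((k+1)f_\xi^2-1\big)|\alpha|^2 .
\]
The sum of these numbers over an orthonormal basis of $\RR^{n+1}$ is $-2p(n-2p)\int_{S^n}|\alpha|^2$.
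\end{lemm}

\begin{proof}
Since $\nabla^2f_\xi=-f_\xi\,g$, we have $\varphi_t^*g=\rho_t^2g$, where $\rho_0=1$ and $\partial_t\log\rho_t=-f_\xi\circ\varphi_t$. So at $t=0$ the first two derivatives of $\log\rho_t$ are $-f_\xi$ and $f_\xi^2-1$, and the second derivative of $\rho_t^k$ is $k((k+1)f_\xi^2-1)$. The formula follows, because a change of variables gives
\[
\int_{S^n}|\varphi_t^*\alpha|^2=\int_{S^n}\rho_{-t}^{\,k}\,|\alpha|^2 .
\]
Over an orthonormal basis the functions $f_\xi^2$ add up to $1$, which leaves the coefficient $k(k-n)=-2p(n-2p)$.
\end{proof}

\subsection{The potential energy}
For a solution $u$ of~\eqref{eq:GL} on $S^n$, write
\[
e=\tfrac12|\nabla u|^2+W_\ep(u),\qquad K=\tfrac12\int_{S^n}|\nabla u|^2,\qquad P=\int_{S^n}W_\ep(u),\qquad E=K+P .
\]
We use Besicovitch's theorem~\cite[Theorem 2.7]{Mtl}: there is $N=N(n)$ such that, if each point of a bounded set $Z\subset\RR^{n+1}$ is the center of a given closed ball and the radii are bounded, then countably many of these balls cover $Z$ with no point lying in more than $N$ of them. It applies to geodesic balls of $S^n$, which are the traces of Euclidean balls with the same centers.

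\begin{lemm}\label{lemm:potential}
For each $n\geq3$ there are $c,\gamma>0$ such that $P\leq\frac3{16}E$ whenever $\ep\leq1$ and $E<c\,\ep^{-\gamma}$.
\end{lemm}

\begin{proof}
Let $\delta=1/(16N)$, $\gamma=2\delta$ and $Z=\{|u|^2\leq4/5\}$. The maximum principle applied to $|u|^2$ gives $|u|\leq1$. Outside $Z$ we have $1-|u|^2\leq|u|^2/4$. Testing~\eqref{eq:GL} against $u$, we therefore get
\begin{equation}\label{eq:outside}
\int_{S^n\setminus Z}W_\ep(u)\leq\frac1{16}\int_{S^n}\frac{|u|^2(1-|u|^2)}{\ep^2}=\frac1{16}\int_{S^n}|\nabla u|^2\leq\frac E8 .
\end{equation}

Now fix $x\in Z$. Let $B_r$ be the closed geodesic ball of radius $r$ about $x$, and put $m(r)=\int_{B_r}e$. Since $|u|\leq1$ and $|\Delta u|\leq\ep^{-2}$, the interior gradient estimate on balls of radius $\ep$ gives $|\nabla u|\leq C(n)/\ep$. Hence $|u|^2\leq9/10$ on a ball about $x$ of radius comparable to $\ep$, and so
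\begin{equation}\label{eq:lower}
m(\ep)\geq c\,\ep^{n-2}
\end{equation}
for some $c=c(n)>0$. This is the constant $c$ of the lemma.

By~\eqref{eq:GL}, the tensor $T=e\,g-du\cdot du$ is divergence free, and its trace is $(n-2)e+2W_\ep(u)$. Let $s$ be the distance from $x$. The field $Y=\sin s\,\partial_s=-\nabla f_x$ satisfies $\nabla Y=(\cos s)\,g$. For $0<r<\pi/2$, the divergence theorem for $T(Y,\cdot)$ thus gives
\[
\cos r\int_{B_r}\big((n-2)e+2W_\ep(u)\big)\leq\int_{B_r}\cos s\,\tr T=\sin r\int_{\partial B_r}\big(e-|\partial_su|^2\big)\leq m'(r)\sin r .
\]
Suppose that $\int_{B_r}W_\ep(u)\geq\delta\,m(r)$ for all such $r$. Then $m(r)/(\sin r)^{n-2+\gamma}$ is nondecreasing on $(0,\pi/2]$, so
\[
m(\ep)\leq\ep^{n-2+\gamma}E<c\,\ep^{n-2},
\]
contrary to~\eqref{eq:lower}.

Every point of $Z$ is therefore the center of a ball $B$ with $\int_BW_\ep(u)<\delta\int_Be$. Besicovitch's theorem gives $\int_ZW_\ep(u)\leq N\delta E=E/16$. Adding~\eqref{eq:outside} finishes the proof.
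\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Consider the quadratic form $q(\xi)=Q(\langle\nabla f_\xi,\nabla u\rangle)$ on $\RR^{n+1}$. Since $u$ is a critical point, $q(\xi)$ is the second derivative of $E_\ep(u\circ\varphi_t)$ at $t=0$. Apply Lemma~\ref{lemm:scaling} to the $1$-form $du$ and to the $0$-form $(1-|u|^2)/(2\ep)$. Discarding the nonnegative terms that contain $f_\xi^2$ for the first assertion below, and summing over a basis for the second, we obtain
\[
q(\xi)\geq-(n-2)K-nP\quad\text{for }|\xi|=1,\qquad\qquad \tr q=-2(n-2)K .
\]
Lemma~\ref{lemm:potential} and $E>0$ give $3P<K$, and hence $nP<(n-2)K$ because $n\geq3$. So the least eigenvalue of $q$ is strictly greater than $\tr q$. The remaining eigenvalues then have negative sum, and $q$ is negative definite on a plane. The map $\xi\mapsto\langle\nabla f_\xi,\nabla u\rangle$ is necessarily injective on this plane, so $u$ has index at least $2$.
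\end{proof}

\section{Stable critical points of $F_\ep$ on $S^n$}\label{sec:YMH}

\subsection{Preliminaries}
Fix a smooth metric connection $D_0$ on $L$. The class $\cC$ consists of the pairs $(u,D)$ with $u\in W^{1,2}\cap L^\infty$ and $D=D_0-ia$, where $a$ is a real $1$-form of class $W^{1,2}$. A real function $\theta\in W^{2,2}$ acts by the gauge transformation $(u,D)\mapsto(e^{i\theta}u,D-i\,d\theta)$, which preserves $F_\ep$.

A pair in $\cC$ is a weak solution of~\eqref{eq:YMH} if $F_\ep(u+tv,D-itb)$ has zero derivative at $t=0$ for every smooth section $v$ and smooth real $1$-form $b$. It is stable if the second derivative
\begin{equation}\label{eq:second}
\int_M2\ep^2|db|^2+2|Dv-ibu|^2-4\re\langle ibv,Du\rangle+\frac{(|u|^2-1)|v|^2+2(\re\langle u,v\rangle)^2}{\ep^2}
\end{equation}
is always nonnegative.

As in~\cite{Che}, we rely on the local regularity theorem of Pigati--Stern~\cite[Appendix A]{PS}: near each point, a weak solution in $\cC$ is made smooth by a gauge transformation $\chi\in W^{2,2}$. The usual Coulomb gauge turns this into a global statement, so that no patching is needed. Jin~\cite{Jin} makes the same reduction on $S^3$.

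\begin{lemm}\label{lemm:gauge}
On a closed manifold, every stable weak solution in $\cC$ is gauge equivalent to a smooth stable solution.
\end{lemm}

\begin{proof}
Choose $\theta\in W^{2,2}(M)$ with $d^*(a+d\theta)=0$. If $\chi$ is a local gauge transformation as above, then $d^*d(\chi-\theta)=d^*(a+d\chi)$ is smooth, and hence so is $\chi-\theta$. Thus $(e^{i\theta}u,D-i\,d\theta)$ is smooth near every point.

The variations of this pair along a smooth $(v,b)$ equal those of $(u,D)$ along $(w,b)$, where $w=e^{-i\theta}v\in W^{1,2}\cap L^\infty$. Take uniformly bounded smooth sections $w_j$ converging to $w$ in $W^{1,2}$ and almost everywhere. By dominated convergence, $Dw_j=D_0w_j-iaw_j$ tends to $Dw$ in $L^2$. So the first variation and~\eqref{eq:second} pass to the limit, and the new pair is a stable solution.
\end{proof}

\subsection{Stable solutions on $S^n$}

\begin{proof}[Proof of Theorem~\ref{thm:YMH}]
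By Lemma~\ref{lemm:gauge} we may assume that $(u,D)$ is smooth. Let $\varphi_t$ be the flow of $\nabla f_\xi$, with $|\xi|=1$. Parallel transport along the flow lines identifies $\varphi_t^*L$ unitarily with $L$. The pullbacks of $(u,D)$ then form a smooth path $(u_t,D_t)$ of pairs on $L$, starting at $(u,D)$, with
\[
F_\ep(u_t,D_t)=\int_{S^n}\ep^2|\varphi_t^*F_D|^2+|\varphi_t^*(Du)|^2+W_\ep(u)\circ\varphi_t .
\]
Since $(u,D)$ is critical, the second derivative at $t=0$ equals~\eqref{eq:second} evaluated on the velocity of the path, so it is nonnegative. Sum over an orthonormal basis of $\RR^{n+1}$ and use Lemma~\ref{lemm:scaling} with $p=2,1,0$:
\[
0\leq-4(n-4)\,\ep^2\int_{S^n}|F_D|^2-2(n-2)\int_{S^n}|Du|^2 .
\]
As $n\geq4$, this forces $Du=0$. By~\eqref{eq:YMH}, the closed $2$-form $F_D$ is then harmonic, so it vanishes.

Because $S^n$ is simply connected, the flat bundle $(L,D)$ has a parallel unit section $\sigma$, and $u=z\sigma$ for a constant $z$. The first equation in~\eqref{eq:YMH} gives $z=0$ or $|z|=1$. If $z=0$, then~\eqref{eq:second} is negative for $(v,b)=(\sigma,0)$. Hence $u$ is a parallel unit section. It trivializes $L$, and in this trivialization $(u,D)=(1,d)$. Any other smooth unitary trivialization differs from this one by a factor $e^{i\theta}$ with $\theta$ smooth and real, again because $S^n$ is simply connected.
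\end{proof}

\end{document}
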